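\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\frkh}{\mathfrak{h}}
\newcommand{\frkw}{\mathfrak{w}}
\newcommand{\sfS}{\mathrm{S}}
\newcommand{\sfH}{\mathrm{H}}
\newcommand{\eL}{e^{\mathrm{L}}}
\newcommand{\eR}{e^{\mathrm{R}}}
\newcommand{\dd}{\mathrm{d}}
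\newcommand{\dCMP}{\mathrm{d}^{\mathrm{CMP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step~#1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convergence of the Smith embedding:\\ a short proof without the dual walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Smith embedding draws a doubly marked weighted planar map as a tiling of a cylinder by rectangles. Bertacco, Gwynne, and Sheffield proved that any embedding of a sequence of maps under which the primal and the dual random walks both converge to Brownian motion, modulo time change, agrees asymptotically with an affine image of the Smith embedding. We give a short proof of this theorem, which also shows that the hypothesis on the dual walk can be dropped. The main tool is an exact identity for the averages of a function over the horizontal lines of the tiling. We apply it to discrete versions of $e^{ikz}$, $|e^{iz}|^2$, and $\Re z\,\Im z$.
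\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Motivation}
Many random planar maps are expected to converge to Liouville quantum gravity once they are drawn by a discrete analogue of a conformal map \cite{DS11}. This is known, for instance, for the Tutte embedding of mated-CRT maps \cite{GMS21} and of tree-weighted maps \cite{Hol26}, for the Cardy embedding of uniform triangulations \cite{HS23}, and for the circle packing and Riemann uniformization of tree-weighted maps \cite{HY26}. A common strategy is to find an auxiliary, or \emph{a priori}, embedding in which the random walk can be shown to converge to Brownian motion, and then to compare it with the embedding of interest.

For the Smith embedding, which goes back to \cite{BSST40} and was extended to infinite graphs in \cite{BS96}, this comparison is the main theorem of Bertacco, Gwynne, and Sheffield \cite{BGS25}. One coordinate of the embedding is a hitting probability for the walk. The other is its harmonic conjugate, which lives on the dual graph. Accordingly, \cite{BGS25} assumes an invariance principle on both graphs, and most of its proof deals with the second coordinate. Convergence of harmonic conjugates is also known under geometric hypotheses: see \cite{GP20} for lattice domains, \cite{BP24} for orthodiagonal maps, and \cite{BCLR25} for Tutte embeddings whose Maxwell--Cremona potentials have a uniformly convex limit.

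Here we give a short and self-contained proof of the theorem of \cite{BGS25} that uses only the walk on the primal graph.

\subsection{Main result}
Let $\CC_{2\pi}:=\C/2\pi\Z$ be the infinite cylinder, and call $\Im z$ the \emph{height} of $z$. We consider quadruples $(\GG,c,v_0,v_1)$, where $\GG$ is a finite connected graph with vertex set $\VV\GG$, the $c_e>0$ are edge conductances, and $v_0\ne v_1$ are marked vertices. Loops and multiple edges are allowed. A \emph{proper embedding} is an embedding of $\GG$ in the sphere obtained by adding two points at heights $\pm\infty$ to $\CC_{2\pi}$, with $v_0$ at $-\infty$ and $v_1$ at $+\infty$. The edges may be arbitrary curves that meet only at their endpoints.

We identify $\GG$ with its image, and write $\GG^\dagger$ for its $2\pi$-periodic lift to $\C$. An oriented edge $e$ has a tail $e^-$, a head $e^+$, a face $\eL$ on its left, and a face $\eR$ on its right. For a function $f$ on vertices we set
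\[
\dd f(e):=f(e^+)-f(e^-),\qquad \Delta f(x):=\sum_{e:\,e^-=x}c_e\,\dd f(e),
\]
and we call $f$ \emph{harmonic} at $x$ if $\Delta f(x)=0$.

\subsubsection{Smith embedding}
The \emph{height coordinate function} $\frkh:\VV\GG\to[0,1]$ is harmonic at the unmarked vertices, with $\frkh(v_0)=0$ and $\frkh(v_1)=1$. Its total current is $\eta:=\Delta\frkh(v_0)>0$. By Kirchhoff's node law there is a function $\frkw$ on the faces $\hat x$ of $\GG^\dagger$, unique up to an additive constant, such that
\begin{equation}\label{eq_CR}
\frkw(\eR)-\frkw(\eL)=c_e\,\dd\frkh(e),\qquad \frkw(\hat x+2\pi)=\frkw(\hat x)+\eta .
\end{equation}
This is the \emph{width coordinate function}. The rectangles $[\frkw(\eL),\frkw(\eR)]\times[\frkh(e^-),\frkh(e^+)]$, for $\dd\frkh(e)\ge0$, project to a tiling of $\CC_\eta:=\R/\eta\Z\times[0,1]$. An unmarked vertex $x$ corresponds to a horizontal segment $\sfH_x\subset\CC_\eta$. Its second coordinate is $\frkh(x)$, and its first coordinate runs from the least to the greatest value of $\frkw$ on the faces around a lift of $x$. The \emph{Smith embedding} $\dot{\mathcal S}$ sends $x$ to the midpoint of $\sfH_x$.

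\subsubsection{Assumptions and statement of the main result}
We consider a sequence $(\GG^n,c^n,v_0^n,v_1^n)$ satisfying two assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} (\textbf{Cylindrical embedding}) Each quadruple is properly embedded.
\item\label{H2} (\textbf{Invariance principle}) Regard the random walk on $(\GG^n,c^n)$, stopped at the marked vertices, as a curve running along the embedded edges.\footnote{In \cite{BGS25} this curve is called the piecewise linear interpolation of the walk. It is understood there too to follow the edges; see the proof of \cite[Lemma~4.2]{BGS25}.} Started from the vertex nearest to $z$, it converges in law to Brownian motion on $\CC_{2\pi}$ started from $z$, in the local topology on curves modulo time parameterization (Subsection~\ref{sub_basic}). The convergence is uniform for $z$ in compact sets.
\end{enumerate}

\begin{theorem}[Main theorem]\label{th_main}
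Assume \ref{H1} and \ref{H2}. There are real numbers $c_n^\frkh>0$, $b_n^\frkh$, and $b_n^\frkw$ such that the affine maps
\[
T_n:\CC_{\eta_n}\to\CC_{2\pi},\qquad T_n(s,t):=\frac{2\pi}{\eta_n}\,s+b_n^\frkw+i\bigl(c_n^\frkh t+b_n^\frkh\bigr),
\]
satisfy, for every compact set $K\subset\CC_{2\pi}$,
\[
\lim_{n\to\infty}\ \sup_{x\in\VV\GG^n\cap K}\dd_{2\pi}\bigl(T_n\dot{\mathcal S}_n(x),x\bigr)=0 .
\]
Here $\dd_{2\pi}$ is the Euclidean distance on the cylinder. The same holds with $\dot{\mathcal S}_n(x)$ replaced by any point of $\sfH_x$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.4]{BGS25} without its assumption (H3), the invariance principle on the dual graphs. In particular, the application to mated-CRT maps in that paper no longer needs the dual invariance principle proved in its Subsection~5.2. We do not address the question, raised in \cite[Remark~1.3]{BGS25}, of whether \ref{H2} implies (H3).
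\end{remark}

\subsection{Outline}
Section~\ref{sec_setup} records two routine consequences of \ref{H2}. Section~\ref{sec_smith} concerns a single map. Each generic vertical line of the tiling corresponds to a path from $v_0$ to $v_1$, which we call a \emph{meridian}, borrowing the word from \cite{Geo16}. Lemma~\ref{lm_average} shows that the average of a harmonic function over the meridians is an affine function of the height in the tiling. This remains true for a function that changes by a multiple of $\frkh$ after one turn around the cylinder.

Section~\ref{sec_proof} proves the theorem. After treating the height coordinate, we show that the meridians are nearly vertical in the a priori embedding by applying Lemma~\ref{lm_average} three times:
\begin{itemize}
\item the functions $e^{ikz}$ show that the meridians are equidistributed at each height;
\item the function $|e^{iz}|^2$ gives an energy bound, which shows that they appear in the right order;
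\item the function $\Re z\,\Im z$ shows that they do not spiral.
\end{itemize}
These three arguments replace Section~3 and Subsection~4.2 of \cite{BGS25}. We need no subdivision of edges, conditioned walks, or Wilson's algorithm.

Several ingredients have earlier sources. Our treatment of the height coordinate is a compressed form of the scheme in \cite[Subsection~4.1]{BGS25}, and Lemma~\ref{lm_small} is \cite[Lemma~4.2]{BGS25}, reproved here. Combining loops of the walk with the maximum principle is a standard device; see \cite[Section~5]{LSW04}. The decomposition of a current into paths and the length--area argument of Lemma~\ref{lm_order} are classical in the theory of extremal length \cite{Duf62}. Finally, Lemma~\ref{lm_average} is an analytic counterpart of two known facts about the walk on the tiling: it hits horizontal lines according to width (\cite[Lemma~6.2]{Geo16}, \cite[Subsection~3.3]{BGS25}), and its expected winding is zero (\cite[Subsection~3.4]{BGS25}).

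%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and setup}\label{sec_setup}

\subsection{Basic definitions}\label{sub_basic}
We write $\sfS_r:=\{|\Im z|\le r\}$, both in $\CC_{2\pi}$ and in $\C$, and we identify functions on $\GG$ with periodic functions on $\GG^\dagger$. A function on vertices is extended to each edge by linear interpolation, in a fixed parameterization of the edge by $[0,1]$. The symbols $\Re z$ and $\Im z$ always denote the actual coordinates of a point $z$. We usually omit the index $n$. The terms $o(1)$ and $O(1)$ refer to $n\to\infty$, and $n$ is always taken large in terms of the other fixed parameters.

\paragraph{Maximum principle.}
If $f$ is harmonic on a proper subset $U$ of $\VV\GG$, then each $x\in U$ is joined to $\VV\GG\setminus U$ by a path on which $f\ge f(x)$. In particular, each vertex $x$ is joined to $v_1$ by a path on which $\frkh\ge\frkh(x)$. Likewise, it is joined to $v_0$ by a path on which $\frkh\le\frkh(x)$.

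\paragraph{Curves modulo time parameterization.}
For curves defined on compact intervals, $\dCMP$ is the infimum of their uniform distance over increasing reparameterizations. The local topology is given by the metric $\int_1^\infty e^{-r}\bigl(1\wedge\dCMP(P_1^r,P_2^r)\bigr)\dd r$, where $P^r$ is the curve $P$ stopped on leaving the ball of radius $r$ about $0$.

Let $A\subset\CC_{2\pi}$ be an open annulus. A curve \emph{encircles} $A$ if every curve sufficiently $\dCMP$-close to it, including itself, traces a loop in $A$ that separates the two boundary circles. This is an open condition, and it is preserved when the curve is extended. It holds for a curve that goes once around $A$ and then crosses itself transversally. Hence Brownian motion started in $A$ has positive probability of encircling $A$ before leaving it. By recurrence, Brownian motion on $\CC_{2\pi}$ almost surely encircles $A$ eventually.

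\subsection{Consequences of the invariance principle}
By \ref{H2}, every point of $\CC_{2\pi}$ is a limit of vertices $x_n\in\VV\GG^n$. If $x_n\to z$, Skorokhod's theorem couples the walks $X^n$ from $x_n$ with a Brownian motion $B$ from $z$ so that, almost surely,
\begin{equation}\label{eq_coupling}
\text{for every $T>0$ there are times $t_n$ with }\ \dCMP\bigl(X^n|_{[0,t_n]},B|_{[0,T]}\bigr)\to0 .
\end{equation}
The same then holds for the lifts to $\C$. Bounds obtained from \eqref{eq_coupling} are uniform over starting points in a compact set, as one sees by passing to convergent subsequences.

\begin{lemma}\label{lm_small}
For each $r$, the edges and faces that meet $\sfS_r$ have diameter $o(1)$, uniformly.
\end{lemma}
\begin{proof}
Fix $z$ and $\eps\in(0,1)$. By \eqref{eq_coupling}, for large $n$ the walk has positive probability of encircling the annulus $\{\eps<|\cdot-z|<2\eps\}$. So $\GG$ contains a separating loop in this annulus, and any face meeting the inner disk lies in the outer disk. Finitely many such inner disks cover $\sfS_r\subset\CC_{2\pi}$, and each edge lies on the boundary of a face.
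\end{proof}

For $R>1$, let $\tau_R$ be the first time the walk is at a vertex with $|\Im|\ge R$. By Lemma~\ref{lm_small}, a walk started in $\sfS_R$ stays in $\sfS_{R+1}$ up to time $\tau_R$. For a function $g$ on $\C$ and an unmarked vertex $x$ of $\GG^\dagger$, we use the lifted walk to define
\[
g^R(x):=\E_x\bigl[g(X_{\tau_R})\bigr].
\]
This function is harmonic at the vertices with $|\Im|<R$, equals $g$ at the others, and is periodic if $g$ is.

\begin{lemma}\label{lm_dirichlet}
Fix $R>1$. Let $g$ be a harmonic function on $\C$ with $|g(z)|\le C(1+|\Re z|)$ on $\sfS_{R+1}$. Uniformly over vertices $x\in\sfS_R$ with $0\le\Re x\le2\pi$,
\[
\E_x|\Re X_{\tau_R}|=O(1)\qquad\text{and}\qquad g^R(x)=g(x)+o(1).
\]
\end{lemma}
\begin{proof}
By \eqref{eq_coupling}, there is $p=p(R)>0$ such that from any vertex of $\sfS_R$ the walk leaves $\sfS_R$ before moving horizontally by $1$ with probability at least $p$. By the Markov property, $\Re X_{\tau_R}-\Re x$ therefore has exponential tails, uniformly in $x$ and in large $n$. This gives the first claim and the uniform integrability of $g(X_{\tau_R})$.

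Now let $x_n\to z$, and let $\tau$ be the time at which $B$ hits $\partial\sfS_R$. Since $B$ crosses $\partial\sfS_R$ immediately after $\tau$, \eqref{eq_coupling} and Lemma~\ref{lm_small} give $X^n_{\tau_R}\to B_\tau$ almost surely. Hence $g^R(x_n)\to\E_z[g(B_\tau)]=g(z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two properties of the Smith embedding}\label{sec_smith}
In this section we fix one properly embedded map and numbers $a>0$ and $b\in\R$, and we set
\[
Y:=a\frkh+b,\qquad W:=\frac{2\pi}{\eta}\,\frkw .
\]
We multiply all conductances by $2\pi/(a\eta)$, which changes neither the walk nor the notion of harmonicity. Then \eqref{eq_CR} becomes
\begin{equation}\label{eq_CR2}
W(\eR)-W(\eL)=c_e\,\dd Y(e),\qquad W(\hat x+2\pi)=W(\hat x)+2\pi .
\end{equation}

\subsection{Meridians}
Call $s\in\R$ \emph{generic} if it is not a value of $W$. This excludes only a discrete set. For generic $s$, the \emph{meridian} $\gamma_s$ is the set of oriented edges $e$ of $\GG^\dagger$ with $W(\eL)<s<W(\eR)$. By \eqref{eq_CR2}, we have $\gamma_{s+2\pi}=\gamma_s+2\pi$, and
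\begin{equation}\label{eq_weight}
\text{an edge $e$ with $\dd Y(e)>0$ belongs to $\gamma_s$ for $s$ in an interval of length $c_e\,\dd Y(e)$.}
\end{equation}

\begin{lemma}\label{lm_meridian}
Let $s$ be generic.
\begin{enumerate}[(a)]
\item\label{it_path} The meridian $\gamma_s$ is a path from $v_0$ to $v_1$ along which $Y$ strictly increases.
\item\label{it_ray} Let $z$ lie in the closure of a face $\hat x$. If $W(\hat x)<s$, the closed horizontal ray going right from $z$ meets $\gamma_s$. If $W(\hat x)>s$, the ray going left does.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq_CR2}, the set $\gamma_s$ is finite and $\dd Y>0$ on each of its edges. As we go around an unmarked vertex, $W$ passes $s$ equally often in the two directions, so equally many edges of $\gamma_s$ enter and leave the vertex. Thus $\gamma_s$ is an edge-disjoint union of increasing paths from $v_0$ to $v_1$. Since $Y$ is minimal at $v_0$, the function $W$ is nondecreasing, from $-\infty$ to $+\infty$, as we cross the lifted edges at $v_0$ from left to right. So exactly one edge of $\gamma_s$ leaves $v_0$, which proves \ref{it_path}.

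The closed faces with $W<s$ and those with $W>s$ form two closed sets that cover $\C$ and intersect in $\gamma_s$. If $W(\hat x)<s$, then $z$ lies in the first set, while $z+2\pi k$ lies in the second for large $k$. The segment between these points must meet $\gamma_s$. The other case of \ref{it_ray} is symmetric.
\end{proof}

For $Y(v_0)<t<Y(v_1)$, we write $\gamma_s(t)\in\C$ for the point of $\gamma_s$ at which $Y=t$.

\subsection{Averages over a horizontal line}
For a function $f$ on the unmarked vertices of $\GG^\dagger$, set
\[
\av{f}_t:=\int_0^{2\pi}f(\gamma_s(t))\,\dd s .
\]

\begin{lemma}\label{lm_average}
Suppose that $f(x+2\pi)-f(x)=\alpha Y(x)+\beta$ for some constants $\alpha$ and $\beta$. Let $I\subset(Y(v_0),Y(v_1))$ be an interval such that no edge incident to a marked vertex meets $\{Y\in I\}$. If $[t-L,t+L]\subset I$, then
\begin{equation}\label{eq_average}
\av{f}_{t+L}-2\av{f}_t+\av{f}_{t-L}=\sum_{x\in\VV\GG}\bigl(L-|Y(x)-t|\bigr)_+\,\Delta f(x).
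\end{equation}
In particular, if $f$ is harmonic at the vertices where $Y\in I$, then $t\mapsto\av{f}_t$ is affine on $I$.
\end{lemma}
\begin{proof}
Since $Y$ is harmonic, $\Delta f$ is periodic, so the sum over $\VV\GG$ makes sense. Put $\chi(x):=(L-|Y(x)-t|)_+$. Along $\gamma_s$, the function $f$ is continuous and piecewise affine in $Y$, with slope $\dd f(e)/\dd Y(e)$ on the edge $e$. Let $J(x,s)$ be the jump of this slope at the vertex $x$, with $J(x,s):=0$ if $x\notin\gamma_s$. Then
\[
f(\gamma_s(t+L))-2f(\gamma_s(t))+f(\gamma_s(t-L))=\sum_{x\in\VV\GG^\dagger}\chi(x)J(x,s).
\]
Translation by $2\pi$ adds the same constant $\alpha$ to every slope, so $J(x+2\pi,s+2\pi)=J(x,s)$. Integrating over $s\in[0,2\pi]$, we find that the left side of \eqref{eq_average} equals
\[
\sum_{x\in\VV\GG}\chi(x)\int_\R J(x,s)\,\dd s
=\sum_{x\in\VV\GG}\chi(x)\sum_{e:\ e^-=x,\ \dd Y(e)\neq0}c_e\,\dd f(e).
\]
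Here each $x$ is represented by one of its lifts, and the equality follows from \eqref{eq_weight}. Finally, on an edge with $\dd Y(e)=0$, the increment $\dd f(e)$ does not depend on the lift and $\chi(e^-)=\chi(e^+)$. The two orientations of such an edge would contribute opposite terms, so we may drop the restriction $\dd Y(e)\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec_proof}
From now on we assume \ref{H1} and \ref{H2}.

\subsection{Height coordinate function}

\begin{proposition}\label{pr_height}
There are $c_n^\frkh>0$ and $b_n^\frkh\in\R$ such that $Y:=c_n^\frkh\frkh+b_n^\frkh$ satisfies, for every $r$,
\[
\delta_n(r):=\sup\bigl\{|Y(z)-\Im z|\,:\,z\in\GG^n,\ |\Im z|\le r\text{ or }|Y(z)|\le r\bigr\}\to0 .
\]
\end{proposition}
\begin{proof}
We first obtain a bounded error on long strips, and then show that this error is nearly constant. Both steps use the fact that a walk whose trace meets a path of $\GG$ has visited a vertex of that path.

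\step{1} Fix $R>1$. Let $M$ be the maximum of $\frkh$ over the vertices of height at most $R$, and let $m$ be its minimum over the vertices of height at least $-R$. We have $m<M$. Indeed, the current $\eta>0$ crosses height $0$, so by Lemma~\ref{lm_small} the function $\frkh$ is not constant on the vertices of $\sfS_R$. Let $Y$ be the increasing affine image of $\frkh$ that takes $m$ to $-R$ and $M$ to $R$.

By the maximum principle, some path $P$ on which $Y\ge R$ joins a vertex of height at most $R$ to $v_1$. Start the walk at $x\in\sfS_R$, and stop it at the first vertex that lies on $P$ or has height at most $1-R$. By Lemma~\ref{lm_small}, this vertex has height at least $-R$, so $Y\ge-R$ there. It lies on $P$ if the walk encircles $\{R<\Im z<R+2\}$ before reaching height $1-R$. Optional stopping, Lemma~\ref{lm_BM} of the appendix, and \eqref{eq_coupling} now give
\[
Y(x)\ge-R+2R\cdot\frac{\Im x+R-C_0}{2R}-o(1)=\Im x-C_0-o(1),
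\]
where $C_0$ is universal. The matching upper bound follows by exchanging the two ends of the cylinder. Letting $R=R_n$ tend to infinity slowly enough, we obtain a choice of $Y$ for which
\begin{equation}\label{eq_bounded}
|Y(x)-\Im x|\le C:=C_0+1\qquad\text{for all vertices }x\in\sfS_{R_n}.
\end{equation}

\step{2} Fix $r$, and let $x_n,y_n$ be vertices in $\sfS_r$ with $x_n\to z$. For fixed $R>r+1$, put
\[
f(x):=\E_x\bigl[Y(X_{\tau_R})-\Im X_{\tau_R}\bigr].
\]
For $x\in\sfS_R$ we have $|f(x)|\le C$ by \eqref{eq_bounded}, and $f(x)=Y(x)-\Im x+o(1)$ by optional stopping and Lemma~\ref{lm_dirichlet}. By the maximum principle, some path on which $f\ge f(y_n)$ joins $y_n$ to $\{|\Im|\ge R\}$. The walk from $x_n$ hits this path by time $\tau_R$ if it has by then encircled both annuli $\{r<\pm\Im<r+1\}$. Optional stopping and \eqref{eq_coupling} give
\[
f(x_n)\ge f(y_n)-2C\,\P_z\bigl(B\text{ hits }\partial\sfS_R\text{ before it has encircled both annuli}\bigr)-o(1).
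\]
This probability tends to $0$ as $R\to\infty$. Since the sequences were arbitrary, the oscillation of $Y-\Im$ over the vertices of $\sfS_r$ is $o(1)$, for every $r$. Subtract from $Y$ the value of $Y-\Im$ at the vertex nearest to $0$. By Lemma~\ref{lm_small}, we then have $Y=\Im+o(1)$ uniformly on $\GG\cap\sfS_r$, for every $r$.

\step{3} It remains to check that $\{|Y|\le r\}\subset\sfS_{r+2}$ for large $n$. If $z\in\GG$ has height greater than $r+2$, then both endpoints of its edge lie above height $r+1$. Each of them is joined to $v_0$ by a path on which $Y$ never exceeds its initial value. This path crosses height $r+1$, where $Y=r+1+o(1)$. Hence $Y(z)>r$. The bottom end is treated in the same way.
\end{proof}

\subsection{Width coordinate function}
We apply Section~\ref{sec_smith} with the function $Y$ of Proposition~\ref{pr_height}. By that proposition and Lemma~\ref{lm_small}, any fixed bounded interval $I$ is allowed in Lemma~\ref{lm_average} once $n$ is large. Moreover, $\Im\gamma_s(t)=t+o(1)$, uniformly in $s$ and in bounded $t$. We study the horizontal coordinate
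\[
\xi(s,t):=\Re\gamma_s(t),\qquad\text{which satisfies}\qquad\xi(s+2\pi,t)=\xi(s,t)+2\pi .
\]
All values of the first variable are assumed generic.

\begin{proposition}\label{pr_width}
Let $b_n^\frkw:=\frac1{2\pi}\int_0^{2\pi}(\xi(s,0)-s)\,\dd s$. For every $r$, uniformly in $s$ and in $|t|\le r$,
\[
\xi(s,t)=s+b_n^\frkw+o(1).
\]
\end{proposition}

We fix $r>0$ and deduce the proposition from three lemmas, in which $|\cdot|$ applied to a set denotes Lebesgue measure.

\begin{lemma}[Equidistribution]\label{lm_equi}
Uniformly in $|t|\le r$ and in bounded intervals $J\subset\R$,
\[
|\{s\in\R:\xi(s,t)\in J\}|=|J|+o(1).
\]
\end{lemma}

\begin{lemma}[Order]\label{lm_order}
Fix $\eps\in(0,1)$. For large $n$, we have $\xi(s,t)\le\xi(s',t)+\eps$ whenever $|t|\le r$ and $s'\ge s+\eps$.
\end{lemma}

\begin{lemma}[No spiraling]\label{lm_spiral}
Uniformly in $|t|\le r$,
\[
\int_0^{2\pi}\xi(s,t)\,\dd s=\int_0^{2\pi}\xi(s,0)\,\dd s+o(1).
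\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr_width}]
Fix $\eps\in(0,1)$, and let $|t|\le r$ and $s'>s+2\eps$. By Lemma~\ref{lm_order},
\[
\xi(u,t)\in[\xi(s,t)-\eps,\ \xi(s',t)+\eps]\qquad\text{for all }u\in[s+\eps,\,s'-\eps].
\]
For large $n$, Lemma~\ref{lm_equi} then gives $s'-s-2\eps\le\xi(s',t)-\xi(s,t)+3\eps$, that is,
\[
\xi(s,t)-s\le\xi(s',t)-s'+5\eps .
\]
The right side is periodic in $s'$, so this inequality holds for all $s$ and $s'$. Thus $\xi(s,t)-s$ is within $5\eps$ of its mean over $s\in[0,2\pi]$. By Lemma~\ref{lm_spiral}, that mean is $b_n^\frkw+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_equi}]
Fix an integer $k\ge1$ and $L>0$. Let $F:=g^R$, with $g(z)=e^{ikz}$ and $R=r+2L+2$. By Lemma~\ref{lm_dirichlet},
\[
\av{F}_t=e^{-kt}\int_0^{2\pi}e^{ik\xi(s,t)}\,\dd s+o(1)\qquad\text{for }|t|\le r+2L .
\]
By Lemma~\ref{lm_average}, $\av{F}_t=2\av{F}_{t+L}-\av{F}_{t+2L}$ for $|t|\le r$. Consequently,
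\[
\sup_{|t|\le r}\Bigl|\int_0^{2\pi}e^{ik\xi(s,t)}\,\dd s\Bigr|\le6\pi e^{-kL}+o(1).
\]
As $L$ is arbitrary, the left side tends to $0$. So for any $t_n\in[-r,r]$, the image of Lebesgue measure on $\R/2\pi\Z$ under $\xi(\cdot,t_n)$ converges weakly to Lebesgue measure. The limit has no atoms, so the convergence is uniform over arcs. This proves the claim when $|J|<2\pi$. A half-open interval of length $2\pi$ has a preimage of measure exactly $2\pi$, and the general case follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_order}]
Let $F:=g^R$, with $g(z)=e^{iz}$ and $R=r+5$. At a vertex $x$ where $F$ is harmonic,
\[
\Delta|F|^2(x)=\sum_{e:\,e^-=x}c_e|\dd F(e)|^2 .
\]
Apply \eqref{eq_average} to the vertex function $|F|^2$, with $t=0$ and $L=r+3$. The left side is bounded by a constant $C=C(r)$. The terms on the right are nonnegative, and their weights are at least $1$ at the endpoints of each edge that meets $\{|Y|\le r+1\}$. Summing over these edges of $\GG$ and using \eqref{eq_weight}, we get
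\[
\int_0^{2\pi}\!\int_{-r-1}^{r+1}\bigl|\partial_tF(\gamma_u(t))\bigr|^2\,\dd t\,\dd u\le\sum_e c_e|\dd F(e)|^2\le C .
\]
The inner integral is periodic in $u$. Given $s$, we can therefore choose $u\in(s,s+\eps)$ for which it is at most $C/\eps$.

Let $|t|\le r$, put $\delta:=\delta_n(r+1)$, and consider the arc $\Gamma:=\gamma_u([t-2\delta,t+2\delta])$. By Cauchy--Schwarz, $F$ varies by at most $(4\delta C/\eps)^{1/2}=o(1)$ on $\Gamma$. On this arc $F(z)=e^{i\Re z-t}+o(1)$. Since $\Gamma$ is connected, it follows that $\Re z$ varies by $o(1)$ on $\Gamma$, uniformly in $s$ and $t$.

Now let $s'\ge s+\eps$. The point $\gamma_s(t)$ is on the boundary of a face with $W<s<u$, and $\gamma_{s'}(t)$ is on the boundary of a face with $W>s'>u$. By Lemma~\ref{lm_meridian}\ref{it_ray}, the ray going right from $\gamma_s(t)$ and the ray going left from $\gamma_{s'}(t)$ both meet $\gamma_u$. The heights of these rays are within $\delta$ of $t$. So $|Y-t|\le2\delta$ at the two meeting points, which therefore belong to $\Gamma$. Hence
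\[
\xi(s,t)\le\max_{z\in\Gamma}\Re z\le\min_{z\in\Gamma}\Re z+o(1)\le\xi(s',t)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_spiral}]
Let $t_0:=-r-1$ and $R:=r+3$. On the unmarked vertices of $\GG^\dagger$, define
\[
\Phi(x):=\E_x\bigl[\Re X_{\tau_R}\cdot(Y(X_{\tau_R})-t_0)\bigr].
\]
This function is harmonic where $|\Im|<R$. Optional stopping for $Y$ gives
\[
\Phi(x+2\pi)-\Phi(x)=2\pi(Y(x)-t_0).
\]
By Lemma~\ref{lm_average}, $\av{\Phi}_t$ is affine in $t\in[t_0,r]$.

Since $Y=\Im+o(1)$ on $\sfS_{R+1}$, Lemma~\ref{lm_dirichlet} applied to the harmonic function $g(z)=\Re z\cdot(\Im z-t_0)$ shows that
\begin{equation}\label{eq_Phi}
\Phi(z)=\Re z\cdot(Y(z)-t_0)+o(1)
\end{equation}
at the vertices $z\in\sfS_R$ with $0\le\Re z\le2\pi$. The error term is periodic, so \eqref{eq_Phi} holds uniformly over all vertices of $\sfS_R$. It extends to the points $z\in\sfS_{R-1}$ on edges: $\Phi$ and $Y$ are interpolated in the same way, and by Lemma~\ref{lm_small} the endpoints of the edge have real part $\Re z+o(1)$. Integrating \eqref{eq_Phi} gives
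\[
\av{\Phi}_t=(t-t_0)\int_0^{2\pi}\xi(s,t)\,\dd s+o(1),\qquad t\in[t_0,r].
\]
In particular $\av{\Phi}_{t_0}=o(1)$. If $\lambda_n$ is the slope of $\av{\Phi}_t$, then $\av{\Phi}_t=\lambda_n(t-t_0)+o(1)$. For $|t|\le r$ we may divide by $t-t_0\ge1$, and we obtain $\int_0^{2\pi}\xi(s,t)\,\dd s=\lambda_n+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_main}}
Take $c_n^\frkh$ and $b_n^\frkh$ from Proposition~\ref{pr_height}, and $b_n^\frkw$ from Proposition~\ref{pr_width}. Choose $r$ with $K\subset\sfS_r$. Let $x\in\sfS_r$ be a vertex of $\GG^\dagger$, and let $\hat x$ be a face incident to $x$.

For every generic $s>W(\hat x)$, Lemma~\ref{lm_meridian}\ref{it_ray} shows that the ray going right from $x$ meets $\gamma_s$. The meeting point has height $\Im x$, so it equals $\gamma_s(t)$ for some $|t|\le r+1$. By Proposition~\ref{pr_width}, $\Re x\le s+b_n^\frkw+o(1)$, uniformly in $s$. Letting $s$ decrease to $W(\hat x)$, and arguing in the same way for $s<W(\hat x)$, we get
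\[
\frac{2\pi}{\eta_n}\,\frkw(\hat x)+b_n^\frkw=\Re x+o(1),
\]
uniformly in $x$ and $\hat x$. The first coordinate of any point of $\sfH_x$ lies between two such values $\frkw(\hat x)$. Its second coordinate is $\frkh(x)$, and $c_n^\frkh\frkh(x)+b_n^\frkh=\Im x+o(1)$ by Proposition~\ref{pr_height}. Thus all of $T_n\sfH_x$ lies within distance $o(1)$ of $x$, uniformly over the vertices in $K$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{An estimate for Brownian motion on the cylinder}

\begin{lemma}\label{lm_BM}
There is a universal constant $C_0$ such that the following holds for $R>1$ and $|y|\le R$. Brownian motion on $\CC_{2\pi}$ started at height $y$ encircles $A:=\{R<\Im z<R+2\}$ before reaching height $1-R$ with probability at least $(y+R-C_0)/(2R)$.
\end{lemma}
\begin{proof}
Let $p>0$ be the probability that Brownian motion started at height $R+1$ encircles $A$ before leaving it. This number does not depend on $R$. For $y\ge1-R$, let $\phi(y)$ be the probability that Brownian motion started at height $y$ reaches height $1-R$ without first encircling $A$. The gambler's ruin formula and the Markov property at the hitting time of height $R+1$ give
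\[
\phi(y)\le\frac{(R+1-y)_+}{2R}+\phi(R+1).
\]
By the Markov property at the exit time from $A$,
\[
\phi(R+1)\le(1-p)\max\{\phi(R),\phi(R+2)\}\le(1-p)\Bigl(\frac1{2R}+\phi(R+1)\Bigr).
\]
So $\phi(R+1)\le1/(2Rp)$, and the lemma holds with $C_0:=1+1/p$. For $y<1-R$ the claimed bound is negative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
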